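# Absolutely continuous spectrum for a transversely two-periodic random potential on a tree: a first moment proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Froese, Hasler and Spitzer that a weak, transversely two-periodic random potential on the binary tree leaves an interval of purely absolutely continuous spectrum. The proof consists of integrating one algebraic identity against the stationary distribution of the Green's function. It covers the same distributions and energies as the original argument and gives an explicit range of coupling constants.

## 1. Introduction

On a regular tree, absolutely continuous spectrum survives a weak random potential with independent values. This is Klein's theorem [K]; other approaches are in [ASW] and [FHS1]. If the random potential is instead constant on each sphere, the problem is one-dimensional and the spectrum is localized. Froese, Hasler and Spitzer [FHS2] studied an intermediate model, in which two random values alternate across each sphere. They proved that an interval of purely absolutely continuous spectrum remains at small disorder, provided the two values are not too strongly correlated. Some such restriction is needed, since localization persists for nearly radial potentials [FLSSS].

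The proof in [FHS2] bounds a moment of order $1+\alpha$ of a hyperbolic weight by showing that the Green's function recursion contracts it near the boundary of the upper half plane. This requires cutoffs, estimates of the contraction ratio in two regions, and a semicontinuous extension across a singularity. It also requires a second iteration of the recursion, because the ratio tends to one at infinity. We know of no other proof for this model. The recent short proof of Klein's theorem by Jakšić and Last [JL], which builds on [DS], uses independent branches and an absolutely continuous single site distribution. Neither is available here.

We keep the recursion and the weight of [FHS2], but take $\alpha=0$ and compute the *difference* of the weights before and after one step. This difference has a simple exact form. On averaging, the weight cancels by stationarity, and what remains is a bound on the first moment of the Green's function. The first moment suffices because we control the whole Green's function, and not only its imaginary part.

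Two classical ideas are used. Integrating a drift inequality against a stationary measure is the Foster–Lyapunov method for Markov chains [MT, Chapter 14]; on trees, a related cancellation of logarithms appears in [ASW]. Our criterion for absolute continuity is a local form of Smirnov's theorem [D, Chapter 2], and stronger results are in [PSZ]. We include its short proof.

## 2. Two-periodic potentials and a criterion for absolute continuity

Consider the binary tree with root $0$, in which each vertex has one black child and one white child. Let $S_n$ be the sphere of radius $n$ about the root, and let $L$ be minus the adjacency operator. (The sign plays no role.)

Let $\mathbf q^{(1)},\mathbf q^{(2)},\dots$ be independent random pairs with common distribution $\nu$. For $n\ge1$, the potential $Q$ equals $q^{(n)}_1$ at the black vertices of $S_n$ and $q^{(n)}_2$ at the white ones. The value $Q(0)$ may have any distribution on $\mathbb R$. For $a>0$ put $H_a=L+aQ$, and let $\nu_a$ be the distribution of $a\mathbf q^{(1)}$.

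With $c_{ij}=\int q_iq_j\,d\nu$, the hypotheses of [FHS2] are

$$\operatorname{supp}\nu\subset[-1,1]^2, \tag{1}$$

$$\int (q_1+q_2)\,d\nu(\mathbf q)=0, \tag{2}$$

$$c=c_{11}+c_{22}>0,\qquad \delta=\frac{2c_{12}}{c}<\frac12. \tag{3}$$

**Theorem 1.** *Assume (1), (2) and (3), and let $\lambda_0>0$ and $a>0$ satisfy*

$$\frac{(1-\delta)\,\lambda_0^2}{4(1-2\delta)}+\frac{a^2}{1-\delta}<1. \tag{4}$$

*Then almost surely $H_a$ has purely absolutely continuous spectrum in $(-\lambda_0,\lambda_0)$, and the spectral measure of $\delta_0$ has positive density almost everywhere in this interval.*

Every $\lambda_0<2\sqrt{(1-2\delta)/(1-\delta)}$ satisfies (4) for small $a$. This is the energy range obtained in the proof in [FHS2]. Since $\delta\ge-1$, condition (4) implies $\lambda_0<\sqrt6<2\sqrt2$.

We first recall the recursion from [FHS2]. Let $\lambda=E+i\eta$ lie in the upper half plane $\mathbb H$. For a vertex $v$, let $H_a^v$ be the restriction of $H_a$ to $v$ and its descendants, and put $z_v=\langle\delta_v,(H_a^v-\lambda)^{-1}\delta_v\rangle$. If $v\in S_n$ has children $v'$ and $v''$, set

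$$u_n(\lambda)=\lambda+z_{v'}+z_{v''}.$$

By periodicity, $u_n$ is the same for all $v\in S_n$. It is a function of $(\mathbf q^{(n+1)},\mathbf q^{(n+2)},\dots)$, and this function does not depend on $n$. So all the $u_n$ have the same distribution $\rho_{a,\lambda}$. Since $\operatorname{Im}u_n\ge\eta$ and $|u_n-\lambda|\le2/\eta$, this distribution has compact support in $\mathbb H$.

The Schur complement formula gives $z_v=-1/(u_n-aQ(v))$ for $v\in S_n$. Hence $u_0=\phi_{a\mathbf q^{(1)},\lambda}(u_1)$, where

$$\phi_{\mathbf q,\lambda}(u)=\lambda-\frac1{u-q_1}-\frac1{u-q_2}.$$

Because $u_1$ is independent of $\mathbf q^{(1)}$, every continuous function $g$ on $\mathbb H$ satisfies

$$\int_{\mathbb H} g(u)\,d\rho_{a,\lambda}(u)=\int_{\mathbb H}\int_{\mathbb R^2} g(\phi_{\mathbf q,\lambda}(u))\,d\nu_a(\mathbf q)\,d\rho_{a,\lambda}(u), \tag{5}$$

and both sides are finite.

The quantity we will estimate is

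$$M_{a,\lambda}=\int_{\mathbb H}\frac{d\rho_{a,\lambda}(u)}{\operatorname{Im}u}.$$

The next two lemmas show that this is enough.

**Lemma 2.** *Let $\mu$ be a finite positive measure on $\mathbb R$, with Borel transform $F(\lambda)=\int(x-\lambda)^{-1}d\mu(x)$. If $\int_I|F(E+i0)|\,dE<\infty$ for an open interval $I$, then $d\mu=\pi^{-1}\operatorname{Im}F(E+i0)\,dE$ on $I$.*

*Proof.* Recall that the limit $F(E+i0)$ exists and is finite for almost every $E$, and that such points are not atoms of $\mu$. Take two of them, $E_1<E_2$, in $I$. Let $\Gamma$ be the polygonal path through $E_1,\ E_1+i,\ E_2+i,\ E_2$. Then $F$ is bounded on $\Gamma$. For any $f$ that is holomorphic in $\mathbb H$ and bounded on $\Gamma$, Cauchy's theorem gives

$$\int_\Gamma f(\lambda)\,d\lambda=\lim_{\eta\downarrow0}\int_{E_1}^{E_2}f(E+i\eta)\,dE. \tag{6}$$

For $\epsilon>0$ put $F_\epsilon=F/(1-i\epsilon F)$. Since $\operatorname{Im}F\ge0$, we have $|1-i\epsilon F|^2\ge1+\epsilon^2|F|^2$. So $F_\epsilon$ is holomorphic in $\mathbb H$ and $|F_\epsilon|\le\min(|F|,1/\epsilon)$. By (6) and bounded convergence,

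$$\int_\Gamma F_\epsilon(\lambda)\,d\lambda=\int_{E_1}^{E_2}F_\epsilon(E+i0)\,dE.$$

Let $\epsilon\downarrow0$. By dominated convergence, with majorant $|F|$ on both sides, the same equation holds for $F$. The Stieltjes inversion formula and (6) now give

$$\pi\mu\big((E_1,E_2)\big)=\lim_{\eta\downarrow0}\int_{E_1}^{E_2}\operatorname{Im}F(E+i\eta)\,dE=\operatorname{Im}\int_\Gamma F(\lambda)\,d\lambda=\int_{E_1}^{E_2}\operatorname{Im}F(E+i0)\,dE.$$

The admissible endpoints are dense in $I$, so the two measures agree on $I$. ∎

**Lemma 3.** *Let $I=(-\lambda_0,\lambda_0)$, and suppose that $M_{a,E+i\eta}\le C$ for all $E\in I$ and $0<\eta\le1$. Then the conclusions of Theorem 1 hold.*

*Proof.* Since $u_n(\lambda)-\lambda$ is the Borel transform of a finite positive measure, $u_n$ has finite boundary values almost everywhere. By Fatou's lemma and Tonelli's theorem,

$$\mathbb E\int_I\frac{dE}{\operatorname{Im}u_n(E+i0)}\le C|I|.$$

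So almost surely $1/\operatorname{Im}u_n(\cdot+i0)$ is integrable on $I$ for every $n$.

For $v\in S_n$, the Schur complement formula on the whole tree reads

$$G_v(\lambda):=\langle\delta_v,(H_a-\lambda)^{-1}\delta_v\rangle=\frac{-1}{u_n+\gamma_v-aQ(v)}.$$

Here $\gamma_0=0$. For $v\ne0$, $\gamma_v\in\mathbb H$ is the Green's function at the parent of $v$ in the tree with $v$ deleted. Thus $|G_v|\le1/\operatorname{Im}u_n$, and by Lemma 2 the spectral measure of every $\delta_v$ is absolutely continuous on $I$. These vectors form a basis, so $H_a$ has no singular spectrum in $I$.

Finally, the density for $\delta_0$ is $\pi^{-1}\operatorname{Im}u_0/|u_0-aQ(0)|^2$, evaluated at $E+i0$. It is positive for almost every $E\in I$, because $u_0$ and $1/\operatorname{Im}u_0$ are finite there. ∎

## 3. Bounding $M_{a,\lambda}$

Fix $E$ with $|E|<2\sqrt2$, and define on $\mathbb H$

$$w(u)=\frac{|u|^2-E\operatorname{Re}u+2}{\operatorname{Im}u}=\operatorname{Im}u+\frac{(\operatorname{Re}u)^2-E\operatorname{Re}u+2}{\operatorname{Im}u}.$$

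Up to an additive constant, this is the weight $\mathrm{cd}$ of [FHS2] at the real energy $E$. The last numerator is positive, so

$$w(u+i\eta)\le w(u)+\eta\qquad(\eta\ge0). \tag{7}$$

Split a pair $\mathbf q$ into its radial and transverse parts,

$$s=\frac{q_1+q_2}2,\qquad t=\frac{q_1-q_2}2,$$

and put $\kappa_0=2/(1-\delta)$. The hypothesis $\delta<1/2$ says that $\kappa_0<4$. By (1), (2) and (3), we have $|t|\le a$ on the support of $\nu_a$, and

$$\int s\,d\nu_a=0,\qquad \tau:=\int t^2\,d\nu_a=\frac{a^2c(1-\delta)}4>0,\qquad\int(s^2+t^2)\,d\nu_a=\frac{a^2c}2=\kappa_0\tau. \tag{8}$$

The proof rests on the following identity, which is checked in Section 4.

**Lemma 4.** *Let $u\in\mathbb H$ and $\mathbf q\in\mathbb R^2$, and write $u-s=x+iy$. Then*

$$w(\phi_{\mathbf q,E}(u))-w(u)=\frac1y\left[s(E-2\operatorname{Re}u)+s^2+t^2-t^2\,\frac{4x^2-2Ex+2}{x^2+y^2+t^2}\right]. \tag{9}$$

Note that $y=\operatorname{Im}u$ does not depend on $\mathbf q$. By (8), the first three terms in the bracket have total mean $\kappa_0\tau$. So the weight decreases on average if the last fraction exceeds $\kappa_0$, and condition (4) ensures this for small $y$.

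Together with Lemma 3, the next lemma proves Theorem 1.

**Lemma 5.** *Under assumptions (1)–(4), $M_{a,E+i\eta}$ is bounded uniformly for $|E|\le\lambda_0$ and $0<\eta\le1$.*

*Proof.* Condition (4) can be written as $\lambda_0^2/(4-\kappa_0)+\kappa_0a^2<2$. We may therefore fix $\kappa\in(\kappa_0,4)$ and $b>0$ with

$$\frac{\lambda_0^2}{4-\kappa}+\kappa(a^2+b^2)\le2.$$

Completing the square in $(4-\kappa)x^2-2Ex$, we find for $|E|\le\lambda_0$ and $|t|\le a$ that

$$4x^2-2Ex+2\ \ge\ \kappa x^2+2-\frac{E^2}{4-\kappa}\ \ge\ \kappa\,(x^2+b^2+t^2).$$

So the last fraction in (9) is always positive, and it is at least $\kappa$ when $y\le b$. In particular, it is at least $\kappa(1-y/b)$ for every $y>0$.

Insert this bound in (9) and average over $\mathbf q$ using (8). Since $\phi_{\mathbf q,\lambda}=\phi_{\mathbf q,E}+i\eta$, inequality (7) gives, for every $u\in\mathbb H$,

$$\int w(\phi_{\mathbf q,\lambda}(u))\,d\nu_a(\mathbf q)-w(u)\ \le\ -\frac{(\kappa-\kappa_0)\,\tau}{\operatorname{Im}u}+\frac{\kappa\tau}b+\eta.$$

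Now integrate with respect to $\rho_{a,\lambda}$. The left side integrates to zero by (5), and we obtain

$$M_{a,\lambda}\le\frac1{\kappa-\kappa_0}\left(\frac\kappa b+\frac\eta\tau\right).\qquad ∎$$

*Remark.* The polynomial $p(x)=(1-2\delta)x^2-(1-\delta)Ex+1-\delta$, which governs the main estimate of [FHS2], satisfies $\kappa_0\,p(x)=(4x^2-2Ex+2)-\kappa_0x^2$. This explains why the two proofs reach the same energies as $a\to0$.

## 4. Proof of Lemma 4

Put $D=x^2+y^2+t^2$, and let

$$\zeta_1=u-q_1=x-t+iy,\qquad\zeta_2=u-q_2=x+t+iy.$$

Then $|\zeta_1|^2=D-2tx$ and $|\zeta_2|^2=D+2tx$, so $P:=|\zeta_1\zeta_2|^2=D^2-4t^2x^2$. For $z=-1/\zeta_1-1/\zeta_2$ we have

$$\begin{aligned}
P\,|z|^2&=|\zeta_1+\zeta_2|^2=4(D-t^2),\\
P\operatorname{Re}z&=-(x-t)(D+2tx)-(x+t)(D-2tx)=4t^2x-2xD,\\
P\operatorname{Im}z&=y\,(|\zeta_1|^2+|\zeta_2|^2)=2yD.
\end{aligned}$$

Now $\phi_{\mathbf q,E}(u)=E+z$, and $w(E+z)=(|z|^2+E\operatorname{Re}z+2)/\operatorname{Im}z$. Multiplying numerator and denominator by $P$ gives

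$$\begin{aligned}
y\,w(\phi_{\mathbf q,E}(u))&=\frac{4(D-t^2)+E(4t^2x-2xD)+2(D^2-4t^2x^2)}{2D}\\
&=D-Ex+2-t^2\,\frac{4x^2-2Ex+2}{D}.
\end{aligned}$$

Since $x=\operatorname{Re}u-s$,

$$D-Ex+2=y\,w(u)+s(E-2\operatorname{Re}u)+s^2+t^2,$$

and (9) follows. ∎
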